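\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\dhat}{\hat{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}

\title{The null distance encodes time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The null distance of Sormani and Vega turns a spacetime with a time function into a metric space. Sakovich and Sormani recovered the causal structure, and for cosmological time the Lorentzian metric, from the distance together with the time function. We show that the distance alone suffices. In dimension $n+1$, $n\ge2$, a bijection $F$ preserving the null distances of two locally Lipschitz, locally anti-Lipschitz time functions is a conformal diffeomorphism, and
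$$
\tau_2\circ F=\pm\tau_1+\text{constant}.
$$
For regular cosmological time and every $n\ge1$, any isometry between the metric completions restricts to a Lorentzian isometry between the spacetimes. The Lipschitz hypothesis cannot be dropped: Minkowski space has two anti-Lipschitz time functions whose null distances are related by an isometry taking all timelike pairs to spacelike pairs.
\end{abstract}

\maketitle

\section{Introduction}

One approach to the convergence of spacetimes is to replace each spacetime $(N,g)$ by a metric space, using the null distance $\dhat_\tau$ of a time function $\tau$ \cite{SV}, and to take limits of the metric spaces. For this one must know that the replacement loses no information. Sakovich and Sormani \cite{SS} proved this for the triple $(N,\dhat_\tau,\tau)$, when $\tau$ is a proper regular cosmological time function and the dimension is at least three.

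Here we discard the time function and study the map
\begin{equation}\label{conversion}
(N,g)\mapsto (N,\dhat_\tau).
\end{equation}
We show that in dimension at least three the metric space determines $\tau$ and the causal structure, up to reversing time and shifting its origin (Theorem~\ref{time}). For regular cosmological time it determines $g$ in every dimension, and so does its completion (Theorem~\ref{isom}).

Our spacetimes are smooth, connected and time oriented, of dimension $n+1\ge2$. We write $p\le q$ for $q\in J^+(p)$ and $p\ll q$ for $q\in I^+(p)$. A \emph{time function} is a continuous function that increases strictly along future causal curves. Its \emph{null distance} is
\begin{equation}
\dhat_\tau(p,q)=\inf\sum_{i=1}^m|\tau(p_i)-\tau(p_{i-1})|,
\end{equation}
where the infimum is over piecewise causal curves with break points $p=p_0,\dots,p_m=q$. The sum is the \emph{null length} of the curve.

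A time function is \emph{locally anti-Lipschitz} \cite{CGM} if each point has a neighborhood $U$ with a Riemannian distance $d_U$ such that
\begin{equation}
\tau(q)-\tau(p)\ge d_U(p,q)\qquad\text{for all }p\le q\text{ in }U.
\end{equation}
Then $\dhat_\tau$ is a metric inducing the manifold topology \cite{SV}. If $\tau$ is also locally Lipschitz, it is called \emph{weak temporal} \cite{BGH}. Smooth functions with past timelike gradient, called \emph{temporal} functions, are examples.

The \emph{cosmological time} of $p$ is the supremum of the Lorentzian lengths of future causal curves ending at $p$. It is \emph{regular} if it is finite and tends to $0$ along every past inextendible causal curve \cite{AGH}. By \cite{AGH,SV}, a regular cosmological time function is weak temporal and satisfies
\begin{equation}\label{eikonal}
g(\nabla\tau,\nabla\tau)=-1\quad\text{almost everywhere}.
\end{equation}

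One says that $\dhat_\tau$ \emph{encodes causality} if
\begin{equation}\label{encodes}
\dhat_\tau(p,q)=\tau(q)-\tau(p)\iff p\le q.
\end{equation}
For locally anti-Lipschitz $\tau$, Sakovich and Sormani \cite{SS} proved \eqref{encodes} locally, and globally when $\tau$ is proper. Burtscher and Garc\'ia-Heveling \cite{BGH} and Galloway \cite{Gal} relaxed properness; in particular \eqref{encodes} holds for every regular cosmological time function \cite{BGH}.

The isometry theorem \cite[Theorem 1.3]{SS} concerns bijections $F:N_1\to N_2$ such that
\begin{equation}\label{pres}
\dhat_{\tau_2}(F(p),F(q))=\dhat_{\tau_1}(p,q)\qquad\text{for all }p,q.
\end{equation}
It says that if $n\ge2$, the $\tau_i$ are regular cosmological time functions, and $\tau_2\circ F=\tau_1$, then $F$ is a Lorentzian isometry. Meco, Sakovich and Sormani \cite{MSS} extended this to weak temporal functions satisfying \eqref{eikonal}, and Burgos, Flores and S\'anchez \cite{BFS} gave a conformal version. All of these results assume that $F$ preserves time, because \eqref{encodes} can be used only when $\tau$ is known. Our first theorem removes this assumption.

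\begin{thm}\label{time}
Let $(N_1,g_1)$ and $(N_2,g_2)$ be spacetimes of dimension $n+1$, $n\ge2$, with locally anti-Lipschitz time functions $\tau_1$ and $\tau_2$. Let $F:N_1\to N_2$ be a bijection satisfying \eqref{pres}. Suppose that, for at least one point $o$, the function $\tau_1$ is Lipschitz near $o$ and $\tau_2$ is Lipschitz near $F(o)$. Then
\begin{equation}
\tau_2\circ F=\pm\tau_1+c
\end{equation}
for one choice of sign and a constant $c$. Moreover $F$ is a smooth conformal diffeomorphism, which preserves or reverses the time orientation according to that sign.
\end{thm}

\begin{cor}\label{cor-eik}
If $n\ge2$ and the $\tau_i$ are weak temporal and satisfy \eqref{eikonal}, then every bijection satisfying \eqref{pres} is a Lorentzian isometry.
\end{cor}

These results are proven in Section~\ref{sec-time}. Both fail for $n=1$, see Example~\ref{ex-swap}. For cosmological time, the case $n=1$ was left open in \cite[Remark 5.3]{SS} even for time preserving maps. The next theorem includes that case. We write $\bar N$ for the metric completion of $(N,\dhat_\tau)$.

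\begin{thm}\label{isom}
Let $(N_1,g_1)$ and $(N_2,g_2)$ be spacetimes of dimension $n+1$, $n\ge1$, with regular cosmological time functions $\tau_1$ and $\tau_2$. Let $F:\bar N_1\to\bar N_2$ be a distance preserving bijection. Then $F$ restricts to a smooth diffeomorphism $N_1\to N_2$ with $F^*g_2=g_1$. Either $F$ preserves the time orientation and $\tau_2\circ F=\tau_1$, or it reverses the time orientation and
\begin{equation}
\tau_2\circ F=T-\tau_1,\qquad T=\sup\tau_1=\sup\tau_2<\infty.
\end{equation}
\end{thm}

Theorem~\ref{isom} is proven in Section~\ref{sec-isom}. It applies to every bijection $N_1\to N_2$ satisfying \eqref{pres}, and so is an analogue for \eqref{conversion} of the Myers--Steenrod theorem \cite{MS}. We state it for completions because these are what the Gromov--Hausdorff distance compares. In \cite{SS2}, the ``timeless'' distance $d_{GH}(\bar N_1,\bar N_2)$ is observed not to be definite, in a sense that requires a time preserving isometry, and definite distances are built by keeping track of time. Theorem~\ref{isom} shows that only the time orientation can be lost.

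\begin{cor}
If $(N_1,g_1)$ and $(N_2,g_2)$ have regular cosmological time functions and compact completions, and $d_{GH}(\bar N_1,\bar N_2)=0$, then they are isometric as Lorentzian manifolds.
\end{cor}

The causality theorems of \cite{SS} need only the anti-Lipschitz condition, so one would like to remove the Lipschitz hypothesis from Theorem~\ref{time}. In Section~\ref{sec-flex} we show that this is impossible.

\begin{thm}\label{flex}
For each $n\ge2$ there are locally anti-Lipschitz time functions $\tau_1,\tau_2$ on Minkowski space $\R^{n+1}$, both satisfying \eqref{encodes} globally, and a bijection $F$ of $\R^{n+1}$ satisfying \eqref{pres}, such that $F$ maps every timelike separated pair to a spacelike separated pair.
\end{thm}

Finally, the hypotheses of the global theorems in \cite{SS,BGH,Gal} all force global hyperbolicity. Our first lemma also identifies the exact class of spacetimes on which \eqref{encodes} can hold, see Section~\ref{sec-simple}. A spacetime is \emph{causally simple} if it has no closed causal curves and the relation $\le$ is closed.

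\begin{thm}\label{simple}
A spacetime has a time function satisfying \eqref{encodes} for all $p,q$ if and only if it is causally simple. In that case the function can be chosen temporal.
\end{thm}

We have not determined whether Theorem~\ref{time} holds when just one of the two time functions is Lipschitz.

\section{Examples}

The first example shows that the second alternative in Theorem~\ref{isom} occurs.

\begin{example}
On $(0,1)\times S^n$, with $h$ the round metric, let
\[
g_1=-dt^2+(1+t)^2h,\qquad g_2=-dt^2+(2-t)^2h.
\]
Both have regular cosmological time $t$. The map $(t,x)\mapsto(1-t,x)$ preserves piecewise causal curves and their null lengths, so it satisfies \eqref{pres}. No Lorentzian isometry preserves the time orientation, since it would preserve $t$ and the volume of each level set.
\end{example}

\begin{example}\label{ex-swap}
On the Minkowski plane with $\tau=t$, and on any coordinate rectangle in it, the null distance is $\max\{|\Delta t|,|\Delta x|\}$. Exchanging $t$ and $x$ preserves it, so Theorem~\ref{time} needs $n\ge2$. The same map identifies the rectangles $(0,1)\times(0,2)$ and $(0,2)\times(0,1)$, which are not isometric as Lorentzian manifolds. Their cosmological time is $t$, but it is not regular, because past null curves escape through the sides. Thus regularity is needed in Theorem~\ref{isom}.
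\end{example}

\section{The Null Distance Encodes Time}\label{sec-time}

In this section we prove Theorem~\ref{time}. Section~\ref{sub-lip} provides a supply of $1$-Lipschitz functions. In Section~\ref{sub-two} we regard the two spacetimes as structures on one metric space, and show that their time functions agree up to a constant once a single pair of points is chronologically related in both. In Section~\ref{sub-blow} we find such a pair by rescaling at places where $\tau_1$ increases as slowly as possible.

On $\R^{n+1}$, with points $x=(x_0,\vec x)$ and standard basis $e_0,\dots,e_n$, we use the notation
\[
t(x)=x_0,\qquad v_\pm(x)=x_0\pm x_1,\qquad u_e(x)=x_0-e\cdot\vec x\quad(|e|=1).
\]
Let $C=\{x_0\ge|\vec x|\}$ and $\cU=\{0\}\cup\{u_e:|e|=1\}$. Then $C$ is the set where all $u\in\cU$ are nonnegative, and $0\le u\le2t$ on $C$ for all $u\in\cU$.

\subsection{Lipschitz Functions and Causal Curves}\label{sub-lip}

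Let $\tau$ be a locally anti-Lipschitz time function on $N$. A piecewise causal curve of null length $L$ stays within distance $L$ of its initial point. So if $p$ and $q$ are close to a point $o$, then all causal curves, and all almost minimizing piecewise causal curves, from $p$ to $q$ stay close to $o$. We use this without further comment.

\begin{lem}\label{short}
Suppose that a function $w$ satisfies
\begin{equation}\label{between}
0\le w(q)-w(p)\le2(\tau(q)-\tau(p))
\end{equation}
for all $p\le q$ near $o$. Then $\tau-w$ is $1$-Lipschitz for $\dhat_\tau$ near $o$. In particular, for $p,q$ near $o$,
\[
\dhat_\tau(p,q)=\tau(q)-\tau(p)\implies w(p)\le w(q).
\]
If \eqref{between} holds for all $p\le q$, the conclusions hold on all of $N$.
\end{lem}

\begin{proof}
Across a causal segment, \eqref{between} gives $|\Delta(\tau-w)|\le|\Delta\tau|$. Sum over the segments of an almost minimizing curve.
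\end{proof}

Fix a chart at $o$, and let $w$ be a linear function of the coordinates that is positive on the future causal vectors at $o$. By the anti-Lipschitz condition, a small positive multiple of $w$ satisfies \eqref{between} near $o$. Such $w$ span all linear functions, so the coordinates are Lipschitz for $\dhat_\tau$ near $o$. If $\tau$ is Lipschitz near $o$, then the chart is bi-Lipschitz there, since nearby points are joined by two timelike segments of comparable coordinate length. See also \cite[Theorem 1.7]{BGH}.

The next lemma is the form of \cite[Theorem 1.1]{SS} that we need.

\begin{lem}\label{curves}
Let $\gamma:[0,1]\to N$ be a nonconstant continuous curve with
\[
\dhat_\tau(\gamma(s),\gamma(s'))=\tau(\gamma(s'))-\tau(\gamma(s))\qquad\text{for all }s\le s'.
\]
Then every open set containing $\gamma$ contains a future causal curve from $\gamma(0)$ to $\gamma(1)$.
\end{lem}

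\begin{proof}
Since coordinates are locally Lipschitz for $\dhat_\tau$, the curve has finite Riemannian length. Parametrize it by arclength. Suppose it is differentiable at $s$, and take $w$ as above with $o=\gamma(s)$. By Lemma~\ref{short}, $w\circ\gamma$ is nondecreasing near $s$, so $w(\gamma'(s))\ge0$. This holds for all such $w$, so $\gamma'$ is future causal almost everywhere. For a smooth metric, Lipschitz causal curves and piecewise smooth ones define the same causal relation \cite{MinLR}.
\end{proof}

\subsection{Two Spacetimes in One Metric Space}\label{sub-two}

Let $\tau_1,\tau_2$ be locally anti-Lipschitz time functions on $N_1,N_2$, and suppose that the completions are identified by an isometry. Call the resulting space $(X,d)$. Each $N_i$ is dense and locally compact, hence open in $X$. So
\[
M=N_1\cap N_2
\]
is open and dense. It carries two smooth structures, not yet known to agree. The $\tau_i$ extend to $1$-Lipschitz functions on $X$. We write $\le_i$ and $\ll_i$ for the relations of $N_i$. To \emph{reverse} $N_2$ means to reverse its time orientation and replace $\tau_2$ by $-\tau_2$; this does not change $d$.

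\begin{lem}\label{connected}
For every open ball $B\subset X$ the set $B\cap N_2$ is connected. The set $M$ is connected.
\end{lem}

\begin{proof}
Two points of $B\cap N_2$ can be joined to a point of $N_2$ very near the center by almost minimizing piecewise causal curves of $N_2$. These curves stay in $B$.

Suppose that $M$ is the disjoint union of two nonempty open sets. Their closures cover the connected set $N_1$, so they share a point of $N_1$. For a ball $B\subset N_1$ about that point, the connected set $B\cap N_2\subset M$ meets both open sets, a contradiction.
\end{proof}

\begin{lem}\label{propagate}
If there are $p,q\in M$ with $p\ll_1q$ and $p\ll_2q$, then $\tau_1-\tau_2$ is constant on $X$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of $q\in M$ for which there is $p\in M$ with $p\ll_1q$ and $p\ll_2q$. We claim that $\Omega$ is also the set of points of $M$ near which $\tau_1-\tau_2$ is constant. On the open set $I_1^+(p)\cap I_2^+(p)$ we have
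\[
\tau_1-\tau_1(p)=d(p,\cdot)=\tau_2-\tau_2(p),
\]
which gives one inclusion. Conversely, let $\tau_1-\tau_2$ be constant on an open neighborhood $U\subset M$ of $q$. The initial points of $g_1$-future timelike curves in $U$ ending at $q$ form a nonempty open set. By Lemma~\ref{curves} applied to $\tau_2$, this set lies in $J_2^-(q)$, hence in its interior $I_2^-(q)$. This proves the claim.

Let $\gamma$ be a $g_1$-future timelike curve in $M$ with $\gamma(0)\in\Omega$, and choose $p$ with $p\ll_i\gamma(0)$ for $i=1,2$. Suppose that $\gamma$ first leaves $\Omega$ at the parameter $s$. Then $\tau_1-\tau_2$ is constant on $\gamma([0,s])$, so $\gamma(0)\le_2\gamma(s)$ by Lemma~\ref{curves}. Hence $p\ll_i\gamma(s)$ for $i=1,2$, a contradiction.

By the claim, $\Omega$ is unchanged if both spacetimes are reversed. So past timelike curves in $M$ cannot leave $\Omega$ either. Since $M$ is connected, any two of its points are joined by a piecewise $g_1$-timelike curve in $M$. Thus $\Omega=M$, and $\tau_1-\tau_2$ is constant on $M$ and hence on $X$.
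\end{proof}

\subsection{Finding a Common Timelike Pair}\label{sub-blow}

The next proposition uses the Lipschitz hypothesis and the dimension. Working near an almost extremal difference quotient is a familiar device in the differentiability theory of Lipschitz functions, see \cite{Preiss}.

\begin{prop}\label{pair}
Suppose that $n\ge2$ and that each $\tau_i$ is Lipschitz on $N_i$ near a point $o\in M$. Then, after reversing $N_2$ if necessary, there are $p,q\in M$ with $p\ll_1q$ and $p\ll_2q$.
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} Choose charts $x$ for $N_1$ and $y$ for $N_2$, centered at $o$, in which the respective future cones at $o$ equal $C$. Both are bi-Lipschitz for $d$ near $o$. The lower limit below is positive and finite, so after multiplying $x$ by a constant we have
\begin{equation}\label{normal}
\liminf_{\substack{p,q\to o\\ p\le_1q,\ p\ne q}}\frac{\tau_1(q)-\tau_1(p)}{x_0(q)-x_0(p)}=1.
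\end{equation}
Normalize $y$ in the same way using $\tau_2$. If $u$ is linear and $0<u<2t$ on $C\setminus\{0\}$, then $u\circ x$ satisfies \eqref{between} for $\tau_1$ near $o$. So $\tau_1-u\circ x$ is $1$-Lipschitz near $o$, and so is $\tau_2-u\circ y$.

\emph{Step 2: choice of scales.} By \eqref{normal}, for each $j$ there are $p,q$ arbitrarily near $o$ with $x_0(q)-x_0(p)>(1-1/j)\,d(p,q)$. Now $d$ is also the null distance of $\tau_2$. So the inequality persists when $d(p,q)$ is replaced by the null length of an almost minimizing piecewise $g_2$-causal curve. It must then hold on one segment of that curve. We obtain distinct $g_2$-causally related points $p_j,q_j\to o$ with
\begin{equation}\label{extremal}
x_0(q_j)-x_0(p_j)>(1-1/j)\,r_j,\qquad r_j=d(p_j,q_j).
\end{equation}
Passing to a subsequence, and if necessary reversing $N_2$ and replacing $y$ by $-y$, we may assume $p_j\le_2q_j$.

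\emph{Step 3: rescaling.} For $\xi\in\R^{n+1}$ and large $j$ put $\phi_j(\xi)=x^{-1}(x(p_j)+r_j\xi)$. By the Arzel\`a--Ascoli theorem, along a subsequence we have locally uniform limits
\[
\frac{d(\phi_j\,\cdot,\phi_j\,\cdot)}{r_j}\to D,\qquad
\frac{\tau_i\circ\phi_j-\tau_i(p_j)}{r_j}\to T_i,\qquad
\frac{y\circ\phi_j-y(p_j)}{r_j}\to G,
\]
and $\phi_j^{-1}(q_j)\to k$. The map $G:\R^{n+1}\to\R^{n+1}$ is bi-Lipschitz, and it is onto by invariance of domain. The maps $T_1,T_2,G$ vanish at $0$. By Step 1 and a limit in $u$,
\begin{equation}\label{P1}
T_1-u\ \text{ and }\ T_2-u\circ G\ \text{ are $1$-Lipschitz for }D
\end{equation}
whenever $u$ is linear and $0\le u\le2t$ on $C$.

Write $\xi\preceq_1\xi'$ if $\xi'-\xi\in C$, and $\xi\preceq_2\xi'$ if $G(\xi')-G(\xi)\in C$. Define $\prec_i$ in the same way using $\inte C$. If $\xi\prec_i\xi'$, then $\phi_j(\xi)\ll_i\phi_j(\xi')$ for large $j$. This gives one direction of
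\begin{equation}\label{P2}
\xi\preceq_i\xi'\iff D(\xi,\xi')=T_i(\xi')-T_i(\xi)
\end{equation}
by continuity, and \eqref{P1} with $u=u_e$ gives the other. It also shows that we are done if some pair satisfies both $\prec_1$ and $\prec_2$. We assume that no pair does, and seek a contradiction.

\emph{Step 4: a common null segment.} We have $D(0,k)=T_2(k)=1$, and $t(k)\ge1$ by \eqref{extremal}. Using \eqref{P1} with $u=0$ and $u=2t$ gives $T_1(k)\le1$ and $2t(k)-T_1(k)\le1$. Hence
\[
t(k)=T_1(k)=T_2(k)=1.
\]
By \eqref{P2}, the set $I=\{\xi:D(0,\xi)+D(\xi,k)=1\}$ satisfies
\[
I=C\cap(k-C),\qquad G(I)=C\cap(G(k)-C).
\]
An interior point $\xi$ of $I$ would satisfy $0\prec_1\xi$ and $0\prec_2\xi$. So $k$ and $G(k)$ are null, and $G$ maps the segment $[0,k]$ onto the segment $[0,G(k)]$.

Rotate the coordinates so that $k=e_0+e_1$, and put $m=k/2$. By \eqref{P1} with $u=2t$, the function $T_1-t$ is nondecreasing for $\preceq_1$. It vanishes at $0$ and $k$, so
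\[
T_1(m)=D(0,m)=T_2(m)=1/2.
\]

\emph{Step 5: leaving the segment.} Put $\xi_\epsilon=m+\epsilon(e_0-e_1)$. We claim that $\xi_\epsilon\prec_2k$ for some $\epsilon>0$.

For small $\epsilon$ the Euclidean ball $B(\xi_\epsilon,\epsilon)$ lies in $\inte C$, so by our assumption its image under $G$ misses $\inte C$. That image contains $B(G(\xi_\epsilon),\kappa\epsilon)$ for a fixed $\kappa>0$. Write $G(\xi_\epsilon)=G(m)+\epsilon w_\epsilon$, and take a sequence $\epsilon\to0$ along which $w_\epsilon\to w$. Let $u_*\in\cU\setminus\{0\}$ vanish on $G(k)$. If $u_*(w')>0$, then $G(m)+\epsilon w'\in\inte C$ for small $\epsilon$. Therefore $u_*\le0$ on $B(w,\kappa/2)$, and so $u_*(w)<0$. As $G(k)-G(m)$ is a positive multiple of $G(k)$, it follows that
\[
G(k)-G(\xi_\epsilon)=(G(k)-G(m))-\epsilon w_\epsilon\in\inte C
\]
for small $\epsilon$ in the sequence. Fix such an $\epsilon$.

\emph{Step 6: the contradiction.} By \eqref{P1} and \eqref{P2}, each function
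\[
H_e=T_2+(T_1-u_e)
\]
is nondecreasing for $\preceq_2$. One of them is $H=T_1+T_2-v_+$, and $H(m)=H(k)=0$. Also $T_1+T_2$ is nondecreasing for $\preceq_1$, and $v_+(\xi_\epsilon)=v_+(m)$. Hence $H(\xi_\epsilon)\ge0$. It follows that $H=0$ on the nonempty open set
\[
O=\{\xi:\xi_\epsilon\prec_2\xi\prec_2k\}.
\]
Since $n\ge2$, we may take $e=-\cos\theta\,e_1\pm\sin\theta\,e_2$. On $O$ we get
\[
H_e=v_+-u_e=(1-\cos\theta)\,x_1\pm\sin\theta\,x_2 .
\]
Divide by $\sin\theta$ and let $\theta\downarrow0$. Then both $x_2$ and $-x_2$ are nondecreasing for $\preceq_2$ on $O$. So for $\xi\in O$, the coordinate $x_2$ is constant on the nonempty open set $\{\xi'\in O:\xi\prec_2\xi'\}$. This is absurd.
\end{proof}

\subsection{Proof that the null distance encodes time}\label{sub-proof}

As in \cite{SS}, we pass from causality to conformality by a theorem of Levichev \cite{Lev}, which builds on work of Hawking, King and McCarthy \cite{HKM}; see also \cite{MinLR}.

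\begin{thm}[Levichev]\label{lev}
Let $F$ be a bijection between distinguishing spacetimes of dimension $n+1$, $n\ge2$, such that $p\le q$ if and only if $F(p)\le F(q)$. Then $F$ is a smooth conformal diffeomorphism.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{time} and Corollary~\ref{cor-eik}]
Extend $F$ to the completions and use it to identify them, so that $M=N_1=N_2$. By Proposition~\ref{pair} and Lemma~\ref{propagate}, after possibly reversing $N_2$, the function $\tau_1-\tau_2$ is constant. By Lemma~\ref{curves}, the spacetimes $(M,g_1)$ and $(M,g_2)$ then have the same causal relation. They are distinguishing because they have time functions. By Theorem~\ref{lev}, the smooth structures agree and $g_2=\varphi^2g_1$ for a smooth $\varphi>0$. If both time functions satisfy \eqref{eikonal}, then $\varphi=1$ almost everywhere, and so everywhere.
\end{proof}

\section{Encoding Causality when $N$ is Causally Simple}\label{sec-simple}

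We use the following result of Minguzzi \cite{MinU}. In a stably causal spacetime, $(p,q)$ belongs to the smallest closed transitive relation containing $\le$ if and only if $f(p)\le f(q)$ for every temporal function $f$. Causally simple spacetimes are stably causal \cite{MinLR}, and for them this relation is $\le$ itself.

\begin{proof}[Proof of Theorem~\ref{simple}]
A time function excludes closed causal curves, and its null distance is continuous \cite{SV}. So \eqref{encodes} implies causal simplicity.

Conversely, let $N$ be causally simple. The open sets $\{(p,q):f(p)>f(q)\}$, with $f$ temporal, cover the complement of $\le$ in $N\times N$. Countably many of them suffice, given by $f_1,f_2,\dots$. Choose $c_j>0$ so small that $\tau=\sum c_jf_j$ converges in $C^\infty$ on compact sets. Then $\tau$ is temporal, and each $w=c_jf_j$ satisfies \eqref{between} for all $p\le q$. If $\dhat_\tau(p,q)=\tau(q)-\tau(p)$, then Lemma~\ref{short} gives $f_j(p)\le f_j(q)$ for all $j$. Hence $p\le q$.
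\end{proof}

\section{The Isometry Theorem}\label{sec-isom}

In this section we prove Theorem~\ref{isom}, in the notation of Section~\ref{sub-two}. When $n=1$ we need substitutes for Proposition~\ref{pair} and Theorem~\ref{lev}. In all dimensions we must also show that $N_1=N_2$ in $X$.

\subsection{Spacetimes of Dimension Two}

Locally, a two-dimensional metric has the form $-\omega\,du\,dv$, with $\omega>0$ smooth and with null coordinates $u,v$ increasing to the future.

\begin{lem}\label{two-time}
If $n=1$ and the $\tau_i$ are regular cosmological time functions, then $\tau_1-\tau_2$ or $\tau_1+\tau_2$ is constant on $X$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{propagate}, no two points of $M$ are chronologically related in both spacetimes, in either order. Fix $o\in N_1$, null coordinates $(u,v)$ for $g_1$ on a rectangle about $o$, and a ball $B$ about $o$ inside that rectangle.

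Let $R\subset B\cap M$ be a rectangle in null coordinates for $g_2$. The pairs joined by a $g_2$-future timelike curve in $R$ form a connected open subset of $R\times R$. None has $\Delta u\,\Delta v>0$, so by openness all have $\Delta u\,\Delta v<0$, and the sign of $\Delta v$ is constant. This sign is the same for all $R$, because $B\cap M$ is connected by Lemma~\ref{connected}. After relabeling, $v$ is nondecreasing and $u$ is nonincreasing along every $g_2$-future causal curve in $B\cap M$.

Take $p,q$ near $o$ with $u(p)=u(q)$ and $v(p)<v(q)$, and let $\epsilon>0$. Choose $p=p_0,p_1,\dots,p_m=q$ so that $p_1,\dots,p_{m-1}$ are the break points of a piecewise $g_2$-causal curve near $o$, and so that the numbers $d_i=d(p_{i-1},p_i)$ satisfy
\[
d_1+d_m<\epsilon,\qquad \sum d_i<d(p,q)+\epsilon=\tau_1(q)-\tau_1(p)+\epsilon .
\]
Write $\Delta_i$ for the increment from $p_{i-1}$ to $p_i$. By Lemma~\ref{short}, the functions $\tau_1-\delta u$ and $\tau_1-\delta v$ are $1$-Lipschitz near $o$ for a fixed $\delta>0$. Hence
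\[
\delta\max\{0,-\Delta_iu,-\Delta_iv\}\le d_i-\Delta_i\tau_1,
\]
and the right sides sum to less than $\epsilon$. Since $\sum\Delta_iu=0$, we get $\sum|\Delta_iu|\le2\epsilon/\delta$. On the $g_2$-past segments $\Delta_iv\le0$, so over those segments $\sum|\Delta_iv|\le\epsilon/\delta$. The chart $(u,v)$ is bi-Lipschitz near $o$, so the past segments have total null length $O(\epsilon)$. Thus $\tau_2(q)-\tau_2(p)\ge d(p,q)-O(\epsilon)$.

Letting $\epsilon\to0$, we see that $\tau_1-\tau_2$ is constant on the segments $u=\mathrm{const}$ near $o$. Exchanging $u$ with $v$, and the $g_2$-past with the $g_2$-future, we see that $\tau_1+\tau_2$ is constant on the segments $v=\mathrm{const}$.

This applies at every point of $N_1$, and no null segment is of both kinds. So $\tau_1-\tau_2$ is constant along an entire inextendible null geodesic of $N_1$ through $o$. Toward its past end $\tau_1\to0$, while $\tau_2\ge0$. Hence $\tau_1(o)\le\tau_2(o)$ for all $o\in N_1$. By symmetry $\tau_2\le\tau_1$ on $N_2$. So $\tau_1=\tau_2$ on $M$ and on $X$, contrary to our assumption.
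\end{proof}

\begin{lem}\label{two-smooth}
Let $n=1$, let the $\tau_i$ be weak temporal and satisfy \eqref{eikonal}, and suppose that $\tau_1-\tau_2$ is constant. Then the identity $(M,g_1)\to(M,g_2)$ is a smooth Lorentzian isometry.
\end{lem}

\begin{proof}
Near a point of $M$ write $g_1=-\omega_1\,du\,dv$ and $g_2=-\omega_2\,dU\,dV$. By Lemma~\ref{curves}, a nearby pair has $\Delta u,\Delta v\ge0$ if and only if it has $\Delta U,\Delta V\ge0$. Taking boundaries, $\Delta u\,\Delta v=0$ if and only if $\Delta U\,\Delta V=0$. So each coordinate segment is mapped into a coordinate line. Parallel segments go into parallel lines by continuity, and the two families go into different families by injectivity. After relabeling, $U=f(u)$ and $V=h(v)$ with $f,h$ increasing. Both charts are bi-Lipschitz for $d$, so $f$ and $h$ are bi-Lipschitz.

Equation \eqref{eikonal} reads $4\,\partial_u\tau_1\,\partial_v\tau_1=\omega_1$ and $4\,\partial_U\tau_2\,\partial_V\tau_2=\omega_2$. By the chain rule,
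\begin{equation}\label{ode}
\omega_1(u,v)=\omega_2(f(u),h(v))\,f'(u)\,h'(v)\quad\text{almost everywhere}.
\end{equation}
Fix $v$ such that $h'(v)$ exists and \eqref{ode} holds for almost all $u$. Then the Lipschitz function $f$ solves an ordinary differential equation with a smooth positive right side. So $f$ is smooth with $f'>0$, and the same holds for $h$. Now \eqref{ode} holds everywhere and says that $g_1=g_2$.
\end{proof}

\subsection{Recovering the Spacetime from its Completion}

\begin{proof}[Proof of Theorem~\ref{isom}]
By Proposition~\ref{pair} and Lemma~\ref{propagate} when $n\ge2$, and by Lemma~\ref{two-time} when $n=1$, we have $\tau_2=\pm\tau_1+c$ on $X$. Since $\inf\tau_i=0$, either $\tau_2=\tau_1$, or $\tau_2=T-\tau_1$ with $T=\sup\tau_1=\sup\tau_2$. In both cases $\tau_2>0$ on $N_1$, because $\tau_1$ attains neither its infimum nor its supremum there.

The identity $(M,g_1)\to(M,g_2)$ is a smooth Lorentzian isometry, which preserves the time orientation in the first case and reverses it in the second. For $n\ge2$ this follows by applying the argument of Section~\ref{sub-proof} to the connected set $M$. For $n=1$ it follows from Lemma~\ref{two-smooth}, after reversing $N_2$ in the second case.

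Suppose that $p\in N_1\setminus N_2$. Since $M$ is dense, it meets both $I_1^+(p)$ and $I_1^-(p)$. So there is a $g_1$-timelike curve from a point of $M$ to $p$ along which $\tau_2$ decreases. Let $z\in N_1$ be its first point outside $N_2$. The part before $z$ is a past inextendible timelike curve of $N_2$. By regularity $\tau_2(z)=0$, a contradiction. Hence $N_1\subset N_2$, and by symmetry $N_1=N_2=M$.
\end{proof}

\section{The Null Distance Need Not Encode Time when $\tau$ is not Lipschitz}\label{sec-flex}

In this section we prove Theorem~\ref{flex}. The method is convex integration in the tradition of Nash and Gromov \cite{Nash,Gromov}, carried out along one null segment at a time. Section~\ref{sub-lin} introduces an open condition on the derivatives of $(F,\tau_1,\tau_2)$ and constructs paths within it. In Section~\ref{sub-pert} we use these paths to make $F$ almost distance nonincreasing on a given null pair. In Section~\ref{sub-lim} we treat $F$ and $F^{-1}$ alternately and pass to the limit.

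\subsection{Admissible Linear Data}\label{sub-lin}

For a linear function $f$ on $\R^{n+1}$, write $f>0$ if $f$ is positive on $C\setminus\{0\}$. For $b>0$ define the norm
\[
\|w\|_b=\min\{b(k)+b(k'):w=k-k',\ k,k'\in C\},
\]
which depends continuously on $b$. Let $A$ be an invertible linear map and let $a,b$ be linear functions. We call $(A,a,b)$ \emph{admissible} if, for all $u\in\cU$ and both signs,
\begin{equation}\label{adm}
a-t>0,\quad b-t>0,\quad a\pm(b-u)\circ A>0,\quad b\pm(a-u)\circ A^{-1}>0.
\end{equation}
This condition is open, and it is invariant under $(A,a,b)\mapsto(A^{-1},b,a)$.

\begin{lem}\label{path}
Let $n\ge2$, let $(A,a,b)$ be admissible, let $\ell$ be future null with $a(\ell)=1$, and let $\epsilon>0$. There is a continuous path of admissible triples $(A_r,a_r,b_r)$, $r\in[-1,1]$, equal to $(A,a,b)$ at $r=0$, such that:
\begin{itemize}
\item $a_r(\ell)=1$ for all $r$;
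\item $(A_r\ell,b_r(A_r\ell))$ moves weakly monotonically along a straight line in $\R^{n+2}$;
\item $\|A_r\ell\|_{b_r}<1+\epsilon$ for $r=\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
Rotate the domain so that $\ell=\frac\rho2(e_0+e_1)$. Then $0<\rho<2$, since $a-t>0$. Let $\bar\ell$ be the multiple of $e_0-e_1$ with $a(\bar\ell)=1$. Put $Z=\spn(e_2,\dots,e_n)$, and consider the open convex set
\[
\cK=\{(w,s)\in\R^{n+1}\times\R:|s-u(w)|<1\text{ for all }u\in\cU\}.
\]
A \emph{configuration} consists of linear functions $b,f,f'$ and vectors $\eta,\bar\eta$ such that
\begin{gather}
b-t>0,\qquad b\pm f>0,\qquad b\pm f'>0,\label{C1}\\
(\eta,b(\eta))\in\cK,\qquad(\bar\eta,b(\bar\eta))\in\cK,\label{C2}\\
f(\eta)=f(\bar\eta)=f'(\bar\eta)=1,\qquad f'(\eta)=1-\rho.\label{C3}
\end{gather}
The vectors $\eta,\bar\eta$ are independent by \eqref{C3}. They are spacelike, since $|b|<|f|$ on them. The given triple yields the configuration
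\[
b,\qquad f=a\circ A^{-1},\qquad f'=(a-v_+)\circ A^{-1},\qquad\eta=A\ell,\qquad\bar\eta=A\bar\ell.
\]
Rotate the target so that
\begin{equation}\label{eta}
\eta\in\spn(e_0,e_1),\qquad v_+(\eta)>0>v_-(\eta).
\end{equation}
We first construct a path of configurations, and then convert it into a path of triples.

\emph{Step 1: lifting paths.} Call $(\eta,s,\bar\eta,\bar s)$ \emph{feasible} if it equals $(\eta,b(\eta),\bar\eta,b(\bar\eta))$ for some configuration. For a fixed quadruple, the possible $(b,f,f')$ form a convex set. Any one of them extends continuously to nearby quadruples, since the inequalities are open and $\eta,\bar\eta$ are independent. So feasibility is an open condition. By a partition of unity, every path of feasible quadruples lifts to a path of configurations, with prescribed lifts at finitely many parameters.

If $(\eta,s),(\bar\eta,\bar s)\in\cK$ and $\eta,\bar\eta$ span a spacelike plane, then the quadruple is feasible. Indeed, take any $b,f,f'$ with the required values, and add to $b$ a large multiple of a linear function $S>0$ vanishing on that plane.

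\emph{Step 2: a normal form.} We claim that every feasible quadruple satisfying \eqref{eta} can be joined, through feasible quadruples with $(\eta,s)$ fixed, to some $(\eta,s,w,0)$ with $w\in Z$ and $|w|=1/2$.

After a small deformation, $\bar\eta\notin\spn(e_0,e_1)$. Take a configuration over the quadruple. Let $\mu=-\min_eu_e(\bar\eta)>0$. Then $\bar\eta+\mu e_0\in C$, and $b(\bar\eta)+\mu<1$ by \eqref{C2}. Hence
\[
\mu\,(b-f)(e_0)\ge-(b-f)(\bar\eta)=1-b(\bar\eta)>\mu.
\]
The same argument applies to $(-\bar\eta,-f)$, and to $f'$ in place of $f$. Thus
\begin{equation}\label{e0}
(b\pm f)(e_0)>1,\qquad(b\pm f')(e_0)>1.
\end{equation}

Let $S>0$ be the combination of $x_0$ and $x_1$ with $S(\eta)=0$ and $S(e_0)=1$. For $\kappa\ge0$ put $E_\kappa\xi=\xi+\kappa S(\xi)e_0$ and
\[
b_\kappa=b+\kappa(b(e_0)-1)S,\quad f_\kappa=f\circ E_\kappa,\quad f'_\kappa=f'\circ E_\kappa,\quad\bar\eta_\kappa=E_\kappa^{-1}\bar\eta .
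\]
With $\eta$ unchanged, these satisfy \eqref{C3} and $b_\kappa(\eta)=s$. They satisfy \eqref{C1} by \eqref{e0}. Moreover $b_\kappa-u_e=(b-u_e)\circ E_\kappa$, so $|(b_\kappa-u_e)(\bar\eta_\kappa)|<1$ for all $e$.

It remains to check $|b_\kappa(\bar\eta_\kappa)|<1$. Otherwise equality holds for some $\kappa$. Then $\bar\eta_\kappa$ is spacelike by \eqref{C1} and \eqref{C3}, so some $u_e$ vanishes on it, which contradicts the previous inequality. So we have a path of configurations.

As $\kappa\to\infty$, the vector $\bar\eta_\kappa$ tends to $\bar\eta-S(\bar\eta)e_0$. This limit lies in the spacelike hyperplane $\ker S$ and is independent of $\eta$. So for large $\kappa$ the span of $\eta$ and $\bar\eta_\kappa$ is spacelike. Now move $(\bar\eta_\kappa,b_\kappa(\bar\eta_\kappa))$ linearly to $(w,0)$, where $w\neq0$ is the $Z$-component of $\bar\eta_\kappa$. The span stays spacelike. We stay in $\cK$ by convexity, since \eqref{C2} implies $|w|<1$. Finally rescale $w$ to length $1/2$. By Step 1 this proves the claim.

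\emph{Step 3: the line and its two ends.} For the given configuration write
\[
s=1-2\lambda_0,\qquad v_+(\eta)=(1-\lambda_0)\alpha,\qquad v_-(\eta)=-\lambda_0\beta.
\]
By \eqref{C2} and \eqref{eta}, $\lambda_0\in(0,1)$ and $\alpha,\beta\in(0,2)$. Put $k=\frac\alpha2(e_0+e_1)$, $m=\frac\beta2(e_0-e_1)$, and
\[
\eta_\lambda=(1-\lambda)k-\lambda m,\qquad s_\lambda=1-2\lambda.
\]
This line passes through $(\eta,s)$ at $\lambda=\lambda_0$. It lies in $\cK$ for $0<\lambda<1$, because
\[
s_\lambda-u(\eta_\lambda)=(1-\lambda)(1-u(k))-\lambda(1-u(m))
\]
and $u(k),u(m)\in[0,2)$.

We now find configurations over $(\eta_\lambda,s_\lambda)$, for small $\lambda>0$, with $\|\eta_\lambda\|_b<1+\epsilon$. Let $P=v_+/\alpha$, $Q=v_-/\beta$ and $S_\lambda=\lambda P+(1-\lambda)Q$. For constants $K\ge1$ and $c$ set
\[
b=P+Q+KS_\lambda,\quad f=P-Q-(K-1)S_\lambda,\quad f'=(1-\rho)(P-Q)+c\,x_2 .
\]
These take the required values on $\eta_\lambda$. For $0<\lambda<1$ we have $b-t>0$ and
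\[
b+f=2P+S_\lambda>0,\qquad b-f=2Q+(2K-1)S_\lambda>0.
\]

To arrange the remaining conditions, first take $\lambda=0$. Fix $\zeta>0$ with $(k/2+\zeta e_2,0)\in\cK$, and put
\[
\bar\eta=\frac k2-\frac m{2K}+\zeta e_2 .
\]
Then $f(\bar\eta)=1$ and $b(\bar\eta)=-1/(2K)$, so $(\bar\eta,b(\bar\eta))\in\cK$ for large $K$. The condition $f'(\bar\eta)=1$ determines $c$, and $|c|\le2/\zeta$. Since $|1-\rho|<1$,
\[
b\pm f'=(1\pm(1-\rho))P+(K+1\mp(1-\rho))Q\pm c\,x_2>0
\]
for large $K$. Fix such a $K$. For small $\lambda>0$, rescale $\bar\eta$ and adjust $c$ slightly to restore \eqref{C3}. We obtain a configuration, and
\[
\|\eta_\lambda\|_b\le(1-\lambda)b(k)+\lambda b(m)=1+2K\lambda(1-\lambda),
\]
which is less than $1+\epsilon$ for small $\lambda$.

Let $R$ be the reflection $x_0\mapsto-x_0$. The map
\[
(b,f,f',\eta,\bar\eta)\mapsto(-b\circ R,\ f\circ R,\ f'\circ R,\ R\eta,\ R\bar\eta)
\]
preserves configurations and the number $\|\eta\|_b$. Applying it to the construction above, with $\alpha$ and $\beta$ exchanged, gives such configurations for $\lambda$ near $1$.

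Choose end configurations of this kind at $\lambda_-<\lambda_0<\lambda_+$. Apply Step 2 to both ends and to the given configuration. After acting on each end by an orthogonal map of $Z$, all three normal forms have the same $w$. The quadruples $(\eta_\lambda,s_\lambda,w,0)$ are feasible by Step 1. Concatenating and lifting, we get a path of configurations $(b_r,f_r,f'_r,\eta_r,\bar\eta_r)$, $r\in[-1,1]$. It runs from one end to the other, with $\lambda$ nondecreasing, and passes through the given configuration at $r=0$.

\emph{Step 4: back to triples.} Choose a continuous path of isomorphisms $B_r$ with $B_0=A$ and
\[
B_r\ell=\eta_r,\qquad B_r\bar\ell=\bar\eta_r,\qquad B_rZ\subset\ker(f_r-f'_r).
\]
This is possible because that kernel contains $\bar\eta_r$ but not $\eta_r$. Then $v_+\circ B_r^{-1}=f_r-f'_r$. In the coordinates $(v_+,v_-,z)$, $z\in Z$, define for $\theta,\delta\in(0,1]$
\[
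\Lambda(v_+,v_-,z)=(v_+,\delta\theta^2v_-,\theta z).
\]
Put $\hat A=B_r\Lambda^{-1}$ and consider the triple $(\hat A,f_r\circ\hat A,b_r)$. It satisfies $\hat A\ell=\eta_r$. It is admissible provided that, for all $u\in\cU$,
\begin{gather}
b_r\pm(f_r-u\circ\Lambda B_r^{-1})>0,\label{D1}\\
f_r>t\circ\Lambda B_r^{-1}\ \text{ and }\ f_r>|b_r-u|\quad\text{on }B_r(\Lambda^{-1}C)\setminus\{0\}.\label{D2}
\end{gather}

As $\theta\to0$, the function $u\circ\Lambda$ tends to a multiple of $v_+$ with coefficient in $[0,1]$. So $f_r-u\circ\Lambda B_r^{-1}$ tends to a convex combination of $f_r$ and $f'_r$. Hence \eqref{D1} holds for small $\theta$, uniformly in $u$, $r$ and $\delta$. As $\delta\to0$, the cone
\[
\Lambda^{-1}C=\{v_\pm\ge0,\ \delta v_+v_-\ge|z|^2\}
\]
shrinks to the sector spanned by $\ell$ and $\bar\ell$, and $t\circ\Lambda\to v_+/2$. By \eqref{C2}, \eqref{C3} and $\rho<2$, condition \eqref{D2} holds for small $\delta$, uniformly in $u$ and $r$. Fixing small $\theta$ and $\delta$, we obtain a path of admissible triples.

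At $r=0$ we must still connect this path to $(A,a,b)$, which corresponds to $\theta=\delta=1$. For $r=0$, condition \eqref{D2} holds for all $\theta,\delta$, because $\Lambda^{-1}C\subset C$ and $t\circ\Lambda\le t$ on $C$. If also $\delta=1$, then $\Lambda C=C$ and $e_0-\Lambda e_0\in C$. So $u_e\circ\Lambda$ is a multiple of some $u_{e'}$ with coefficient in $(0,1]$, and \eqref{D1} follows from \eqref{adm}. We may therefore increase $\delta$ to $1$, and then $\theta$ to $1$, through admissible triples. Inserting this path and its reverse at $r=0$ completes the proof.
\end{proof}

\subsection{Perturbing along a Null Segment}\label{sub-pert}

Let $F$ be a diffeomorphism of $\R^{n+1}$ and let $\tau_1,\tau_2$ be smooth functions. Call $(F,\tau_1,\tau_2)$ \emph{admissible} if it agrees with an admissible linear triple outside a compact set, and $(DF_p,d\tau_1|_p,d\tau_2|_{F(p)})$ is admissible for every $p$.

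\begin{lem}\label{perturb}
Let $(F,\tau_1,\tau_2)$ be admissible, let $q-p$ be future null, and let $\epsilon>0$. By changing $F$, $F^{-1}$, $\tau_1$ and $\tau_2$ arbitrarily little in the uniform norm, one can obtain an admissible triple with
\begin{equation}\label{goal}
\dhat_{\tau_2}(F(p),F(q))<\tau_1(q)-\tau_1(p)+\epsilon.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be the Euclidean unit vector in the direction $q-p$. Let $\cR$ be the open set of linear maps $L=(A,a,b\circ A):\R^{n+1}\to\R^{n+3}$ with $(A,a,b)$ admissible. On $\cR$ define
\[
\Phi(L)=\|A\ell\|_b-a(\ell),\qquad
\Psi(L)=\inf_\varphi\int_0^1\Phi(L+D\varphi(s\ell))\,ds .
\]
The infimum is over smooth maps $\varphi$, compactly supported in the slab $\{s\ell+z:0<s<1,\ z\perp\ell\}$, with $L+D\varphi\in\cR$ everywhere. The function $\Phi$ is continuous. It is nonnegative because $b\pm a\circ A^{-1}>0$.

\emph{Step 1: patching.} Let $G$ be smooth with $DG\in\cR$, and suppose that $\Psi(DG)<\mu$ along a compact segment $\gamma$ parallel to $\ell$. We claim that there is a uniformly small perturbation of $G$, compactly supported in the open slab over $\gamma$, which keeps $DG\in\cR$ and makes the mean of $\Phi(DG)$ over $\gamma$ less than $\mu$.

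For $\xi\in\gamma$ choose a competitor $\varphi_\xi$ for $DG(\xi)$ with integral less than $\mu$. There is a neighborhood $O_\xi$ of $DG(\xi)$ such that $O_\xi+D\varphi_\xi\subset\cR$ everywhere and
\[
\int_0^1\sup_{L\in O_\xi}\Phi(L+D\varphi_\xi(s\ell))\,ds<\mu .
\]
Finitely many of the sets $(DG)^{-1}(O_\xi)$ cover $\gamma$. Divide $\gamma$ into pieces of small equal length $r$. Over the piece starting at $\xi'$, add $r\varphi_\xi((\cdot-\xi')/r)$, with $\xi$ chosen from the finite list so that $DG\in O_\xi$ on the piece and on the support of this map. The supports are disjoint, so the claim follows.

\emph{Step 2: a convexity inequality.} Suppose that the closed ball of radius $7\delta$ about $L$ lies in $\cR$, that $|L^\pm-L|\le\delta$, and that $L\ell=\lambda L^+\ell+(1-\lambda)L^-\ell$ with $0<\lambda<1$. We claim that
\begin{equation}\label{convex}
\Psi(L)\le\lambda\Psi(L^+)+(1-\lambda)\Psi(L^-).
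\end{equation}

By smoothing a tent function we find $w$, compactly supported in $(0,1)$, with $|w|,|w'|\le\delta$ and $w'=(L^\pm-L)\ell$ on disjoint closed intervals $I^\pm$. Their lengths can be taken arbitrarily close to $\lambda$ and $1-\lambda$. Let $W(s)$ be a smooth family of linear maps on $\ell^\perp$, compactly supported in $(0,1)$, with $|W|\le\delta$ and $W=(L^\pm-L)|_{\ell^\perp}$ on $I^\pm$. Let $\chi:[0,\infty)\to[0,1]$ be a cutoff equal to $1$ near $0$, supported in $[0,1)$, with $|\chi'|\le2$. Put
\[
\varphi(s\ell+z)=\chi(|z|)\,w(s)+\chi(|z|/r)\,W(s)z .
\]
For small $r$ we have $|D\varphi|\le7\delta$, and $L+D\varphi(s\ell)=L^\pm$ for $s\in I^\pm$. Apply Step 1 to $L+\varphi$ on these two segments. On the short remainder of $[0,1]$, the integrand is bounded by the maximum of $\Phi$ on the ball. This proves \eqref{convex}.

\emph{Step 3: $\Psi$ vanishes.} Let $L\in\cR$ and $\mu>0$. Lemma~\ref{path}, applied to $\ell/a(\ell)$, gives a path $L_r$ in $\cR$ with $L_0=L$ and $\Phi(L_{\pm1})<\mu$, such that $L_r\ell$ moves weakly monotonically along a line. By adding a small term linear in $r$, we make this motion strictly monotone.

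Take a fine partition of $[-1,1]$ containing $0$. By \eqref{convex}, the value of $\Psi(L_r)$ at each interior partition point is at most a proper convex combination of its values at the two neighbors. So its maximum over the partition is attained at an endpoint, where $\Psi\le\Phi<\mu$. Thus $\Psi(L)=0$.

\emph{Step 4: conclusion.} Apply Step 1 to $G=(F,\tau_1,\tau_2\circ F)$ on the segment $[p,q]$, making the integral of $\Phi(DG)$ over it less than $\epsilon$. The new $F$ is a proper local diffeomorphism of $\R^{n+1}$, hence a diffeomorphism. The last component of $G$ then defines the new $\tau_2$. The old $F^{-1}$ and $\tau_2\circ F$ are Lipschitz, so $F^{-1}$ and $\tau_2$ also change uniformly little.

Finally, for any smooth curve $\sigma$ from $F(p)$ to $F(q)$,
\[
\dhat_{\tau_2}(F(p),F(q))\le\int\|\sigma'\|_{d\tau_2}.
\]
To see this, partition $\sigma$ finely and replace each chord by two causal segments realizing its norm. Taking $\sigma$ to be the image of $[p,q]$ under $F$ gives \eqref{goal}.
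\end{proof}

\subsection{Passing to the Limit}\label{sub-lim}

\begin{proof}[Proof of Theorem~\ref{flex}]
Let $A(x_0,x_1,z)=(x_1/2,2x_0,z)$ and $a=b=Kt$. Then $A^{-1}=A$ and $a\pm b\circ A=K(x_0\pm x_1/2)$. So $(A,a,b)$ is admissible for large $K$. We start from this triple.

Let $(p_j,q_j)$ be a sequence of pairs with $q_j-p_j$ future null, every tail of which is dense among such pairs. At stage $j$, apply Lemma~\ref{perturb} with $\epsilon=2^{-j}$ to $(F,\tau_1,\tau_2)$ and $(p_j,q_j)$. Then apply it to $(F^{-1},\tau_2,\tau_1)$ and the same pair.

The strict inequality \eqref{goal} survives all sufficiently small uniform changes of $F$ and of the time functions. Indeed, it is witnessed by one piecewise causal curve with finitely many segments, and a small displacement of an endpoint is corrected by two short segments. So we can choose the successive changes so small that $F$, $F^{-1}$, $\tau_1$ and $\tau_2$ converge uniformly and all the inequalities obtained hold for the limits. We denote the limits by the same letters. Then $F$ is a homeomorphism.

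By \eqref{adm}, the limits satisfy $\tau_i(q)-\tau_i(p)\ge t(q)-t(p)$ whenever $p\le q$. So they are locally anti-Lipschitz time functions. Each $u_e$ satisfies \eqref{between} globally, so \eqref{encodes} holds by Lemma~\ref{short}. By density and continuity,
\[
\dhat_{\tau_2}(F(p),F(q))\le\tau_1(q)-\tau_1(p)
\]
whenever $q-p$ is future null. Every future causal vector is a sum of two future null vectors, so this holds for all $p\le q$. Summing along piecewise causal curves shows that $F$ does not increase distances. The same is true of $F^{-1}$, which proves \eqref{pres}.

The limits $F,\tau_1,\tau_2$ are within bounded distance of $A,a,b$. Along the $x_0$-axis, therefore, $\tau_1$ is unbounded and $\tau_2\circ F$ is bounded. So neither of $\tau_1\pm\tau_2\circ F$ is constant. If some timelike separated pair had causally related images, then moving one point slightly would give a timelike separated pair with timelike separated images. This contradicts Lemma~\ref{propagate}, applied after reversing $N_2$ if necessary.
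\end{proof}

\end{document}
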